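# Quantum Griffiths Singularities of the Transverse-Field Ising Spin Glass Persist in High Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a power-law lower bound on the tail of the local susceptibility of the nearest-neighbor Gaussian Ising spin glass in a transverse field $\Gamma$, for every $\Gamma>0$ and every dimension $d\ge2$. The tail exponent is at most $C(1+\Gamma^2/d)$, with $C$ an absolute constant. The critical field is believed to grow as $\sqrt d$, so at a fixed ratio of field to critical field the exponent stays bounded as $d\to\infty$. Measured by their exponent, Griffiths singularities therefore do not disappear in high dimension, contrary to the usual extrapolation from simulations and series. The clusters responsible remain frustrated: their bonds carry only a weak ferromagnetic bias.

## I. Introduction

Griffiths [1] showed that a random magnet can be singular throughout part of its paramagnetic phase, because it contains arbitrarily large regions that are locally ordered. In classical systems the effect is very weak. At zero temperature such a region can reverse only by tunnelling, which takes a time exponential in its volume. Its probability is also exponential in the volume, and the result is a power-law distribution of local time scales. This is known in detail for the transverse-field Ising chain [2,3]. Thill and Huse [4] gave the phenomenological theory for spin glasses.

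Guo, Bhatt and Huse [5] measured these power laws in $d=2$ and $3$, as did Rieger and Young [6] in $d=2$. Reference [5] concluded that the singularities weaken as $d$ grows and are absent in infinite dimension. Recent simulations confirm heavy tails in $d=2$ [7,8]. The series expansions of Singh and Young [9], for $\pm J$ bonds, show the singularities fading quickly with dimension. They are barely detectable in $d=6$ and $8$.

Rigorous work on these models has established decay of correlations at weak coupling [10,11]. For the classical spin glass, the free energy is now known to approach its mean-field value as $d\to\infty$ [12]. Neither result addresses how the Griffiths exponent depends on $d$.

That dependence is the subject of this paper. The critical field is estimated to satisfy $\Gamma_c/\sqrt{2d}\to1.5$ [9,13]. If Griffiths singularities vanished with dimension, the exponent would have to diverge as $d\to\infty$ at fixed $\Gamma/\sqrt d$. We prove that it does not.

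## II. Theoretical Considerations

On a periodic hypercubic lattice of side $\ell$, let

$$H=-\sum_{\langle ij\rangle}J_{ij}\sigma^z_i\sigma^z_j-\Gamma\sum_i\sigma^x_i, \tag{1}$$

with independent standard Gaussian $J_{ij}$. At inverse temperature $\beta$ we use the continuous-time path integral, with histories $S_i(\tau)=\pm1$. With $m=\int_0^\beta S_0\,d\tau$, the local susceptibilities are

$$\chi=\langle m^2\rangle/\beta,\qquad \chi_{nl}=\big(\langle m^4\rangle-3\langle m^2\rangle^2\big)/\beta .$$

Probabilities over the bonds are written Prob.

**Theorem.** *There is an absolute constant $C$ with the following property. Let $d\ge2$, $\Gamma>0$ and*

$$\lambda=C\,\frac{1+\Gamma^2/d}{\ln(2+\sqrt d/\Gamma)}. \tag{2}$$

*Then for all $t\ge t_0(d,\Gamma)$, all $\beta\ge t$ and all $\ell\ge\ln t$,*

$$\mathrm{Prob}\Big\{\Big\langle\Big(\int_0^tS_0\,d\tau\Big)^2\Big\rangle\ge0.9\,t^2\Big\}\ge t^{-\lambda}. \tag{3}$$

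The autocorrelation function is nonnegative, so the thermal average in (3) is at most $t\chi$. Hence

$$\mathrm{Prob}\{\chi\ge0.9\,t\}\ge t^{-\lambda}. \tag{4}$$

Letting $\beta\to\infty$ gives (4) in the ground state. Taking $t=\beta$ and using $\langle m^4\rangle\le\beta^2\langle m^2\rangle$ gives

$$\mathrm{Prob}\{-\chi_{nl}\ge\beta^3\}\ge\beta^{-\lambda}. \tag{5}$$

In the thermodynamic limit at zero temperature, the disorder average of $\chi^p$ therefore diverges for $p>\lambda$. That of $|\chi_{nl}|^p$ diverges for $p>\lambda/3$.

In the rare-region picture [4,14], the exponent is the statistical cost per site divided by the tunnelling action per site. A chain of bonds of strength $\Gamma$ costs of order $\Gamma^2$ per site, which grows as $d$ when $\Gamma\sim\sqrt d$. A compact region does better. A mean $\mu\sim\Gamma/d$ on each bond produces a molecular field of order $\Gamma$, at a cost of only $d\mu^2/2\sim\Gamma^2/d$ per site.

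The difficulty is to prove that such a region tunnels slowly. For $\Gamma\sim\sqrt d$ the bias is far smaller than a typical bond, so nearly half the bonds are antiferromagnetic and ferromagnetic correlation inequalities do not apply. Moreover, a planar domain wall cuts only one of the $2d$ bonds at a site, so its energy is smaller than the errors of a mean-field estimate.

We avoid estimating the ground-state energy altogether. A wall is removed by reversing the spins together with the unbiased part of the bonds. Gaussian concentration then shows that the ground-state energy hardly changes. This device comes from work on the random-field Ising model [15,16].

## III. Bounds on the Griffiths Singularities

Throughout,

$$\alpha=10^{-3},\qquad \omega=\Gamma+\sqrt d,\qquad a=c_1\ln(1+\omega/\Gamma).$$

Here $c_1\le1/4$ is a small absolute constant. After fixing it we fix a large absolute constant $N_0$, and then a large absolute constant $d_0$. The letter $C$ and the constants in $O(\cdot)$ are absolute.

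Operators are written in the $\sigma^z$ basis. The *kernel* of a set of histories is their contribution to $e^{-\tau H}$. Kernels have nonnegative entries. Enlarging the entries can only increase the operator norm and the Schatten norms of even order.

### A. A single block

A *block* $B$ is a cube of side $L$ with $N=L^d$ sites. Let $H_B$ contain its internal bonds and transverse fields, and let $e_B$ be its ground-state energy. We write $\nabla_iW$ for the change of a function $W(S)$ when spin $i$ is flipped, and $\mathrm{Re}\,X=(X+X^T)/2$.

**Proposition.** *One can choose $L$ with $N\ge N_0d^2$, a function $W(S)$, a partition $\Omega_+,\Omega_-,\Omega_0$ of the configurations, an energy $b\ge\Gamma$, and an event $\mathcal G$ for the internal bonds, such that:*

*(i) $|\nabla_iW|\le4$. On $\Omega_\pm$ we have $\pm W\ge0.9N$, and $S_i=\pm1$ on at least a fraction $1-2\alpha$ of $B$ and of each of its faces.*

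*(ii) On $\mathcal G$, both for $\Psi=0$ and for $\Psi=a(0.9N-|W|)_+$,*

$$\mathrm{Re}\big[e^{\Psi}(H_B-e_B)e^{-\Psi}\big]\ge b\,1_{\Omega_0}-\alpha^2b. \tag{6}$$

*(iii) $\mathrm{Prob}(\mathcal G)\ge e^{-CN\omega^2/d}$. The same bound holds for the probability that $dN/L$ given bonds all lie in $[\kappa,2\kappa]$, whenever $\kappa_0/2\le\kappa\le\kappa_0=\alpha bL/(200dN)$.*

The weight $e^\Psi$ is of Combes–Thomas type [17]. On the left of (6), it multiplies each off-diagonal element by $\cosh\nabla_i\Psi$. A symmetric matrix with nonnegative entries is bounded above by the diagonal matrix of its row sums. Also $\cosh(ay)-1\le(y/4)^2(e^{4a}-1)$ for $|y|\le4$, and $\Gamma(e^{4a}-1)\le4c_1\omega$. Therefore

$$\mathrm{Re}\big[e^{\Psi}H_Be^{-\Psi}\big]\ge H_B-\tfrac14c_1\omega\sum_i(\nabla_iW)^2 . \tag{7}$$

For $d<d_0$ the Proposition is elementary. Take $L=4N_0$, $W=\sum S_i$ and $b=2N\omega/\alpha^2$. Let $\Omega_\pm$ be the two uniform configurations, and let $\mathcal G$ require all bonds to exceed $b$. Then $H_B-e_B\ge2b1_{\Omega_0}-\Gamma N$, and (7) gives (6). Part (iii) holds because $d$ and $N$ are bounded.

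In the next two subsections $d\ge d_0$ and $L=d^2$.

### B. Removing walls and disordered regions

Let $P$ be the symmetric stochastic matrix on $B$ with $P_{ij}=1/2d$ for neighbors and the remaining weight on the diagonal. Define

$$D(S)=\tfrac12\big(S,(1-P)S\big)=\sum_{i,j}P_{ij}1\{S_i\ne S_j\}.$$

This is the number of bonds with antiparallel spins, divided by $d$.

The eigenvalues of $P$ are the averages of $d$ numbers $\cos(\pi k/L)$, $0\le k<L$. The spectral gap is thus at least $2d^{-5}$. Let $\Pi$ project on the eigenvalues of modulus greater than $\theta=d^{-1/3}$. The cosines have mean $1/L$, so Hoeffding's inequality gives

$$\operatorname{rank}\Pi\le Ne^{-d^{1/3}/3}. \tag{8}$$

(Reference [12] uses the same concentration of the spectrum.)

Put $R=P^{30}$. Since $P_{ii}\le1/2$, all entries of $R$ are at most $2^{-30}+1/d\le1/8$. With $T(x)=\max(-1,\min(1,2x))$, define

$$W(S)=\sum_iT\big((RS)_i\big),\qquad I(S)=\{i:|(RS)_i|\le3/4\}.$$

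A single flip leaves the terms with $i\notin I$ unchanged. Hence $|\nabla_iW|\le4(R1_I)_i$, and

$$|\nabla_iW|\le4,\qquad \sum_i(\nabla_iW)^2\le16|I|. \tag{9}$$

A *move* $\pi=(\eta,U)$ consists of signs $\eta\in\{\pm1\}^B$ and a set $U\subset B$. It sends $S$ to $S^\pi$, which equals $\eta S$ off $U$ and $+1$ on $U$. Its *gain* is

$$\Phi_\pi(S)=D(S)-D(S^\pi)-\nu|U|,\qquad \nu=\alpha^{20}/5 .$$

The next lemma says that a very small family of moves detects every large departure from order.

**Lemma 1.** *There is a family $\mathcal A$ of moves, with $\ln|\mathcal A|\le Ne^{-d^{1/4}}$, such that $\Phi=\max_{\pi\in\mathcal A}\Phi_\pi$ is nonnegative and:*

*(a) $|I(S)|\le C_1(\Phi(S)+Nd^{-10})$, with $C_1$ absolute.*

*(b) If $\Phi(S)\le Nd^{-8}$, then for one sign $\epsilon$ we have $S_i=\epsilon$ on at least a fraction $1-2\alpha$ of $B$ and of each face.*

*Proof. Step 1: approximating $S$.* This is a weak regularity argument [18]. For $u\in[-1,1]^B$ set

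$$\eta=\operatorname{sgn}u,\qquad p=(1-|u|)/2,\qquad U_k=\{i:p_i>\alpha^k\}\quad(1\le k\le21),$$

with $\operatorname{sgn}0=+1$. Call a pair $(i,j)$ *cut* if $\eta_i\ne\eta_j$. Split $P=P^c+P^n$ into its cut and uncut entries.

Let $\mathcal W(u)$ consist of the functions $1_X$ and $1_X\,Q1_Y$, and their products with $\eta$. Here $Q\in\{P,P^c,P^n\}$, and $X,Y$ range over $B$, its faces, and the sets $U_k$, $B\setminus U_k$, $U_{k+1}\setminus U_k$. There are at most $d^3$ such functions, each bounded by 1.

Let $\varepsilon=d^{-11}$. Fix an $\varepsilon\sqrt N$-net $\mathcal N$ in the ball of radius $\sqrt N$ in the range of $\Pi$, with at most $(3/\varepsilon)^{\operatorname{rank}\Pi}$ points.

Start from $u=0$. If $|(S-u,wf)|>\varepsilon N$ for some $w\in\mathcal W(u)$ and $f\in\mathcal N$, replace $u$ by $u\pm\varepsilon wf$, truncated to $[-1,1]$. The appropriate sign lowers $\|S-u\|^2$ by at least $\varepsilon^2N$. The procedure thus stops within $\varepsilon^{-2}$ steps.

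Let $\mathcal A$ contain the identity move and the moves $(\eta,U_k)$, $k\le20$, for every $u$ that can arise from any $S$. Counting the choices at each step gives $\ln|\mathcal A|\le d^{23}\operatorname{rank}\Pi$, which by (8) is small enough.

For the final $u$, put $r=S-u$. For all $w\in\mathcal W(u)$,

$$\|\Pi(wr)\|\le3\varepsilon\sqrt N,\qquad\|P(wr)\|\le\theta\|wr\|+3\varepsilon\sqrt N. \tag{10}$$

Let $v=(1-\eta S)/2$ be the indicator of $S_i\ne\eta_i$. Then $v-p=-\eta r/2$. Constants lie in the range of $\Pi$, so

$$\sum_iw_iv_i=\sum_iw_ip_i+O(\varepsilon N)\qquad(w\in\mathcal W(u)). \tag{11}$$

*Step 2: choosing the move.* There is a $k\le20$ with

$$|U_{k+1}|\le d^{1/2}\max(|U_k|,Nd^{-10}), \tag{12}$$

since otherwise $|U_{21}|>N$. Put $U=U_k$, $U'=U_{k+1}$ and $\pi=(\eta,U)$. Then $D(S)-D(S^\pi)=\sum_{i,j}P_{ij}\delta_{ij}$, where $\delta_{ij}=\delta_{ji}$ is as follows.

| Sites | Uncut pair | Cut pair |
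|---|---|---|
| $i,j\in U$ | $(1-S_iS_j)/2$ | $(1-S_iS_j)/2$ |
| $i\in U$, $j\notin U$ | $v_i-2v_iv_j$ | $\ge1-v_i-2v_j$ |
| $i,j\notin U$ | $0$ | $\ge1-2v_i-2v_j$ |

Pairs in the middle row occur twice in the sum.

In the first row we may replace $S$ by $u$, because (10) gives

$$\sum_{i,j\in U}P_{ij}(S_iS_j-u_iu_j)=\big((S+u)1_U,P(r1_U)\big)\le4\theta|U|+O(\varepsilon N).$$

Now $(1-u_iu_j)/2\ge p_i$ for all pairs, and $(1-u_iu_j)/2\ge1/2$ for cut pairs.

In the terms linear in $v$, replace $v$ by $p$ using (11). Recall that $p\le1/2$ everywhere and $p\le\alpha$ off $U$. A cut pair then contributes at least $1/2-2\alpha$ in the middle row, and at least $1-4\alpha$ in the last. These replaced terms sum to at least $\frac12\sum_Up_i+\frac14D(\eta)$.

The remaining term satisfies

$$\sum_{i\in U,\,j\notin U}P_{ij}v_iv_j\le2\alpha\sum_Up_i+\theta\sqrt{|U||U'|}+O(\varepsilon N).$$

To see this for $j\in U'\setminus U$, write $v_j=p_j+(v_j-p_j)$, and use $p_j\le\alpha$, (10) and (11). For $j\notin U'$, bound $v_i$ by 1 and apply (11). Then use $p_j\le\alpha^{k+1}$ and $\alpha^k|U|\le\sum_Up_i$.

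This term enters with coefficient $-4$, so

$$D(S)-D(S^\pi)\ge(\tfrac12-8\alpha)\sum_Up_i+\tfrac14D(\eta)-6\theta\sqrt{|U||U'|}-O(\varepsilon N).$$

By (12), $\theta\sqrt{|U||U'|}\le d^{-1/12}(|U|+Nd^{-10})$. Also $\sum_Up_i\ge5\nu|U|$ and $U\supset U_1$. For $d\ge d_0$ we obtain

$$\Phi(S)\ge\nu|U_1|+\tfrac14D(\eta)-Nd^{-10}. \tag{13}$$

*Step 3: proof of (a).* We have $RS=R\eta-2R(\eta p)+Rr$ and $2p\le2\alpha+1_{U_1}$. Each site of $I$ therefore satisfies one of three conditions:

- $|R\eta|\le7/8$. Since $\sum_i(1-(R\eta)_i^2)=(\eta,(1-P^{60})\eta)\le120D(\eta)$, there are at most $512D(\eta)$ such sites.
- $R1_{U_1}>1/20$. There are at most $20|U_1|$ such sites.
- $|Rr|>1/20$. By (10), $\|Rr\|\le(2\theta^{30}+3\varepsilon)\sqrt N$, so there are $O(Nd^{-20})$ such sites.

Together with (13), this proves (a).

*Step 4: proof of (b).* By (13), $|U_1|$ and $D(\eta)$ are $O(Nd^{-8})$. The spectral gap of $P$ then shows that $\eta$ equals a constant $\epsilon$ except on $O(Nd^{-3})$ sites. Let $X$ be $B$ or a face, so that $|X|\ge Nd^{-2}$. By (11), the number of sites of $X$ with $S_i\ne\epsilon$ is at most $\alpha|X|+O(Nd^{-3})\le2\alpha|X|$. ∎

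### C. The energy barrier

Put $J_0=4\omega/\nu$. Consider the biased law $J_{ij}=\mu+G_{ij}$ on $B$, with $\mu=J_0/2d$ and $G_{ij}$ standard Gaussian. Up to a constant, $H_B$ equals

$$H(G)=J_0D(S)-\sum_{\langle ij\rangle}G_{ij}S_iS_j-\Gamma\sum_i\sigma_i^x .$$

Let $e(G)$ be its ground-state energy.

**Lemma 2.** *With probability at least $1/2$ under the biased law,*

$$H_B-e_B\ge J_0\Phi-J_0Nd^{-10}. \tag{14}$$

*Proof.* For signs $\zeta$, the bonds $G^\zeta_{ij}=\zeta_i\zeta_jG_{ij}$ have the same law as $G$. We use Gaussian concentration: a mean-zero, $K$-Lipschitz function of standard Gaussians lies below $-x$ with probability at most $e^{-x^2/2K^2}$.

Each derivative of $e(G)$ has modulus at most 1. So $e(G^\eta)-e(G)$ has mean zero and is $2\sqrt{dN}$-Lipschitz.

Now let $\zeta$ agree with $\eta$ off $U$, and condition on the bonds not touching $U$. Then $e(G^\zeta)-e(G^\eta)$ has mean zero and is $2\sqrt{2d|U|}$-Lipschitz.

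Put $A=2+\ln|\mathcal A|$. Apply concentration to the first difference with $x^2=8dNA$, and to the second with $x^2=16d|U|(|U|+A)$. Sum over $(\eta,U)\in\mathcal A$ and the $2^{|U|}$ choices of $\zeta$. With probability at least $1-2e^{-2}$, all of these satisfy

$$e(G^\zeta)\ge e(G)-4\sqrt d\,|U|-7\sqrt{dNA}. \tag{15}$$

Fix $\pi=(\eta,U)\in\mathcal A$. Deleting the transverse fields on $U$ changes $H(G)$ by at most $\Gamma|U|$ in norm, and makes the spins on $U$ conserved. In each sector of their values, let $\zeta=S$ on $U$ and $\zeta=\eta$ off $U$, so that $S^\pi=\zeta S$. The diagonal energy is

$$J_0[D(S)-D(S^\pi)]+J_0D(S^\pi)-\sum G^\zeta_{ij}S^\pi_iS^\pi_j .$$

The last two terms and the remaining transverse fields form the compression of $H(G^\zeta)$ to configurations equal to $+1$ on $U$. That operator is at least $e(G^\zeta)$. Since $\Gamma+4\sqrt d\le\nu J_0$, (15) gives

$$H_B-e_B\ge J_0\Phi_\pi-7\sqrt{dNA}\qquad\text{for all }\pi\in\mathcal A. \tag{16}$$

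To pass to the maximum over $\pi$, we use IMS localization [19]. Let $y=\sqrt{A/N}$ and

$$\varphi_\pi^2=e^{y\Phi_\pi}\Big/\sum_{\pi'}e^{y\Phi_{\pi'}} .$$

A flip changes each $\Phi_\pi$ by at most 4, and hence each $\varphi_\pi$ by a factor of at least $e^{-4y}$. So $\sum_\pi\varphi_\pi H_B\varphi_\pi-H_B$ has only single-flip entries, all in $[0,4y\Gamma]$. Its norm is at most $4y\Gamma N$.

The distribution $\varphi_\pi^2$ has entropy at most $A$, so $\sum_\pi\varphi_\pi^2\Phi_\pi\ge\Phi-A/y$. Multiplying (16) by $\varphi_\pi$ on both sides and summing gives

$$H_B-e_B\ge J_0\Phi-12J_0\sqrt{AN}.$$

The bound on $|\mathcal A|$ now gives (14). ∎

*Proof of the Proposition for $d\ge d_0$.* Let $\mathcal G$ be the event (14). Set $b=J_0Nd^{-8}/2$ and $\Omega_0=\{\Phi>Nd^{-8}\}$. Divide the other configurations into $\Omega_\pm$ by Lemma 1(b). Since $T$ is odd and $T(x)\ge2x-1$ on $[-1,1]$, we have $\pm W\ge(1-8\alpha)N$ on $\Omega_\pm$. With (9), this proves (i).

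Choose $c_1$ so that $4c_1C_1\omega\le J_0/2$. By (7), (9), (14) and Lemma 1(a), the left side of (6) is at least

$$\tfrac12J_0\Phi-\tfrac32J_0Nd^{-10}\ge b1_{\Omega_0}-3b/d^2 .$$

This proves (ii).

The density of the biased law with respect to the true law has second moment at most $e^{\mu^2dN}$. The Cauchy–Schwarz inequality gives

$$\mathrm{Prob}(\mathcal G)\ge\tfrac14e^{-\mu^2dN}=\tfrac14e^{-4N\omega^2/\nu^2d}.$$

Finally, $\kappa_0=\alpha J_0d^{-7}/400$ and $dN/L=N/d$. A bond lies in $[\kappa,2\kappa]$ with probability at least $(\kappa/3)e^{-2\kappa^2}$. As $\omega^2\ge d$, this proves (iii). ∎

### D. From blocks to arbitrarily large clusters

We now allow any $d\ge2$. The remaining step is a space-time Peierls argument. Related arguments for quantum magnets appear in [20,21].

Put

$$F=aN/2,\qquad g=F/100d,\qquad\Delta_0=aN/\alpha b .$$

Divide imaginary time into windows of length $\Delta\in[\Delta_0,2\Delta_0]$. A *cell* is one block during one window. Its *sign* $\epsilon$ is the sign of $W$ at the start of the window. A cell is *good* if the sign of $W$ stays constant and the time spent in $\Omega_0$ is at most $\alpha\Delta$. Otherwise it is *bad*.

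**Lemma 3.** *On $\mathcal G$, the kernel $K$ of the bad histories of an isolated block satisfies $\|K\|\le e^{-\Delta e_B-F}$.*

*Proof.* Set $e_B=0$. The indicator of spending more than $\alpha\Delta$ in $\Omega_0$ is at most $\exp(b\int1_{\Omega_0}d\tau-\alpha b\Delta)$. By (6) with $\Psi=0$, these histories contribute at most $e^{-(1-\alpha)aN}$ to the norm.

Every other bad history spends at least $\Delta/2$ in $\Omega_+\cup\Omega_-$, and contains a flip that changes the sign of $W$. Its indicator is at most $(2/\Delta)\int1_{\Omega_+\cup\Omega_-}d\tau$ times the number of such flips. Both ends of such a flip lie in $\mathcal E=\{|W|\le4\}$, and the flip operator has norm at most $\Gamma N$.

Since $\Psi$ vanishes on $\Omega_\pm$, (6) gives

$$\|1_{\mathcal E}\,e^{-\tau H_B}1_{\Omega_+\cup\Omega_-}\|\le e^{-a(0.9N-4)+\alpha^2b\tau}.$$

Integrating over the two marked times bounds this contribution by

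$$2\Delta\Gamma N\,e^{-a(0.9N-4)+2\alpha aN}.$$

Now $\Delta\Gamma\le2aN/\alpha$ and $a\ge c_1\ln2$. For $N\ge N_0$ the two contributions sum to less than $e^{-F}$. ∎

**The cluster.** Take a cubic array of $n$ blocks, and put $t_1=dn\Delta$ and $\kappa=gL/\Delta N$. Note that $\kappa\in[\kappa_0/2,\kappa_0]$. Impose three conditions on the bonds:

1. Every block satisfies $\mathcal G$.
2. Every bond between two blocks lies in $[\kappa,2\kappa]$.
3. Each of the $n_\partial$ bonds leaving the array has modulus at most $1/(t_1n_\partial)$.

These conditions are independent, and $n_\partial$ is of order $n^{1-1/d}$. By (iii), as $n\to\infty$ at fixed $d$ and $\Gamma$, their joint probability is at least

$$\exp\big[-2CNn\omega^2/d-o(n)\big]. \tag{17}$$

For the moment, disconnect the array from the rest of the lattice, and let $E$ be its ground-state energy.

**One window.** Prescribe a set $\mathcal B$ of blocks and a sign function $\xi$ on the array. Suppose $w$ adjacent pairs outside $\mathcal B$ have opposite values of $\xi$. Consider the histories in which the blocks of $\mathcal B$ are bad, and these $w$ pairs consist of good cells of opposite sign. We claim that their kernel has norm at most

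$$\exp\big[-\Delta E-0.92F|\mathcal B|-gw\big]. \tag{18}$$

Across each of the $w$ faces, part (i) of the Proposition gives

$$\int\sum J_{ij}S_iS_j\,d\tau\le-g\big[(1-2\alpha)(1-12\alpha)-4\alpha\big]\le-g/2 .$$

Reversing the signs of these bonds therefore multiplies each weight by at least $e^{gw}$. Next delete the inter-block bonds touching $\mathcal B$. This changes each weight by a factor of at most $e^{4dg|\mathcal B|}$, and changes the ground-state energy by at most $4dg|\mathcal B|/\Delta$.

On the remaining blocks, flipping those with $\xi=-1$ undoes the bond reversal. Lemma 3 applies to each block of $\mathcal B$. Since $F-8dg=0.92F$, (18) follows.

**Contours.** Call a window *aligned* if at least $(1-2\alpha)n$ of its cells are good and have the same sign. Consider $dn$ consecutive windows, whose cells form a box in $\mathbb Z^{d+1}$. Suppose the first window is not aligned.

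A *defect* is a cell that is bad or has a spatial neighbor of the opposite sign. Two defects are connected if all their coordinates differ by at most 1. Let $\mathcal C$ be the union of the components that meet the first window, and let $\mathcal B$ now denote its bad cells.

Consider the edges joining neighboring cells of opposite sign. Both ends of such a spatial edge are defects, and the earlier end of such a temporal edge is bad. Select an edge if these defects belong to $\mathcal C$.

In any unit square, either all or none of the opposite-sign edges are selected. Each square thus contains an even number of selected edges. Since the box is simply connected, there is a sign function $\xi$ on the cells that changes exactly across the selected edges. We may take $\xi=\epsilon$ in the first window.

We claim that

$$|\mathcal B|\ge\alpha n\quad\text{or}\quad|\mathcal C|\ge dn. \tag{19}$$

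This is clear if the first window has $\alpha n$ bad cells, or if $\mathcal C$ reaches the last window. Otherwise both signs occur at least $\alpha n$ times in the first window, while $\xi$ is constant in the last. At least $\alpha n$ blocks then have a selected temporal edge, and hence a cell in $\mathcal B$.

Let $w$ count the selected spatial edges with neither end in $\mathcal B$. Then $|\mathcal C|\le(2d+1)|\mathcal B|+2w$. With (19), this gives

$$0.92F|\mathcal B|+gw\ge\tfrac12F|\mathcal B|+\tfrac12g|\mathcal C|\ge\tfrac12\alpha Fn+\tfrac14g|\mathcal C| .$$

Multiply (18) over the windows, and sum over $\mathcal C$, $\mathcal B$ and the signs on $\mathcal C$. For each $\mathcal C$ there are at most $4^{|\mathcal C|}$ choices of $\mathcal B$ and signs. At most $(e\,3^{d+1})^k$ connected sets of $k$ cells contain a given cell. Since $g\ge c_1N_0d\ln2/200$, for large $N_0$ we have

$$\sum_{\mathcal C}(4e^{-g/4})^{|\mathcal C|}\le2^n .$$

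The kernel $X$ of all histories of duration $t_1$ whose first window is not aligned therefore satisfies

$$\|X\|\le e^{-t_1E}\,2^ne^{-\alpha Fn/2}. \tag{20}$$

**Restoring the environment.** Suppose $\beta=qt_1$ with $q\ge N$ even. Let $Z$ be the full partition function. Let $H_{\rm out}$ and $Z_{\rm out}$ be the Hamiltonian and partition function of the lattice outside the array, whose bonds are arbitrary.

By condition 3, the full kernel $Y$ of the same event is at most $e\,X\otimes e^{-t_1H_{\rm out}}$ entrywise. Likewise $Z\ge e^{-q-\beta E}Z_{\rm out}$. Hölder's inequality for traces, as in chessboard estimates [20], bounds the probability that a given window is not aligned:

$$\frac{\mathrm{Tr}\,Ye^{-(\beta-t_1)H}}{Z}\le\frac{\|Y\|_q}{Z^{1/q}}\le e^2\,2^{Nn/q}e^{t_1E}\|X\|\le e^{-\alpha Fn/3}. \tag{21}$$

The last step uses (20) and the size of $N_0$.

**Proof of the Theorem.** Let $n$ be the smallest $d$th power with $\alpha e^{\alpha Fn/3}\ge1+t/\Delta_0$. As $t\to\infty$,

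$$Nn=(6+o(1))\frac{\ln t}{\alpha a}. \tag{22}$$

For large $t$ the array fits inside the lattice, since $\ell\ge\ln t$. Take $q=2\lfloor\beta/(2dn\Delta_0)\rfloor$ and $\Delta=\beta/(qdn)$. Because $\beta\ge t$, we have $q\ge N$ and $\Delta\in[\Delta_0,2\Delta_0]$.

By (21), all windows meeting $[0,t]$ are aligned with thermal probability at least $1-\alpha$. Consecutive aligned windows have the same majority sign, since some block is good and in the majority in both.

In an aligned window, the spins differ from that sign on at most a fraction $5\alpha$ of space-time. Allowing for the incomplete last window, the average of $S_i(\tau)$ over the array and over $[0,t]$ has modulus at least $1-12\alpha$. Hence

$$\frac1{Nn}\sum_i\Big\langle\Big(\int_0^tS_i\,d\tau\Big)^2\Big\rangle\ge(1-\alpha)(1-12\alpha)^2t^2\ge0.9\,t^2 .$$

Some site of the array therefore satisfies the inequality in (3). By translation invariance, the origin does so with probability at least (17) divided by $Nn$. Inserting (22), $\omega^2/d\le2(1+\Gamma^2/d)$ and $a=c_1\ln(2+\sqrt d/\Gamma)$ gives (3). ∎

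## IV. Discussion and Concluding Remarks

Fix any $\gamma>0$, however large. There is a single power $p(\gamma)$ such that the average of $\chi^p$ is infinite at zero temperature, in every dimension $d\ge2$ and for all $\Gamma\le\gamma\sqrt{2d}$. If the accepted estimate $\Gamma_c\approx1.5\sqrt{2d}$ is right even in order of magnitude, this range extends deep into the paramagnetic phase. Equation (2) also shows that the averages of $\chi$ and $|\chi_{nl}|$ themselves diverge for $\Gamma\le c\sqrt d$, with $c>0$ independent of $d$. That smaller range may lie within the ordered phase.

The result is compatible with the data of [5,9]. In high dimension the blocks used here contain $d^{2d}$ spins, so the bound sets in only at extremely long times and with extremely small probability. No simulation or series of attainable size would encounter such clusters. The weight of the tail may well vanish as $d\to\infty$, but its exponent remains bounded.

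The theorem has several limits:

- It bounds the exponent from one side only, and the constant $C$ produced by the proof is very large.
- It holds at every field without identifying the phase, and we have not proved the estimate of $\Gamma_c$.
- It concerns the Hamiltonian (1) with Gaussian bonds. It does not cover $\pm J$ bonds or the discrete-time model simulated in [5].

In particular, we have not shown that the exponent falls below 3 above $\Gamma_c$, which is what a divergent average nonlinear susceptibility in the paramagnet requires. That remains open. The theorem does rule out one natural reason to doubt it in high dimension, namely that the exponent grows without bound as $d\to\infty$.
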